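\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\xs}{x^\star}

\begin{document}

\title{Certifying Monotone Functions by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit {\sl certification} for monotone functions. Blanc, Koch, Lange, and
Tan proved that if $f:\zo^n\to\zo$ is monotone and has certificate complexity at
most $k$, then $O(k^8\log n)$ queries suffice to find, with high probability, a
size-$k$ certificate for any given input. Gupta and Manoj improved the bound to
$O(k\log n)$, using repeated binary search to build a minimal certificate.

We give a proof of the original theorem that needs neither binary search nor
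minimality. Cut the current certificate into $k+1$ equal blocks; by the
pigeonhole principle one of them can be discarded; repeat. This algorithm is
deterministic and makes $O(k^2\log n)$ queries. A variant, with an equally short
analysis, recovers the optimal $O(k\log n)$.
\end{abstract}

\section{Introduction}

How many evaluations of a black box $f$ does it take to find a few bits of an
input $\xs$ that force the value $f(\xs)$? The question is interesting when such
bits are promised to exist for every input.

\begin{definition}[Certificate complexity]
Let $f:\zo^n\to\zo$. A set $S\subseteq[n]$ is a {\sl certificate} for $f$'s value
on $x$ if $y_S=x_S$ implies $f(y)=f(x)$. The {\sl certificate complexity} $C(f)$
is the least $k$ for which every input has a certificate of size at most $k$.
\end{definition}

Blanc, Koch, Lange, and Tan~\cite{BKLT22} studied the corresponding search problem.

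\begin{quote}
{\bf Certification Problem:} {\sl The algorithm receives $\xs$, a number $k$, and
query access to some $f$ with $C(f)\le k$. It must find a certificate of size at
most $k$ for $f$'s value on $\xs$.}
\end{quote}

\paragraph{Motivation.}
Small certificates serve as explanations of a classifier's
predictions~\cite{RSG18}, and there one would like to avoid spending a query on
each of the $n$ features. The main theorem of~\cite{BKLT22} shows that this is
possible for monotone $f$: a randomized algorithm succeeds with high probability
after $O(k^8\log n)$ queries. Our aim is to prove this theorem with as little
work as possible.

\subsection{Our results}

The following statement contains the main theorem of~\cite{BKLT22}, with a smaller
exponent and no probability of error.

\begin{theorem}[Certification by pigeonhole]\label{thm:main}
There is a deterministic algorithm that, for every monotone $f:\zo^n\to\zo$ with
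$C(f)\le k$ and every $\xs\in\zo^n$, finds a certificate of size at most $k$ for
$f$'s value on $\xs$ using $O(k^2\log n)$ queries to $f$.
\end{theorem}

The whole proof is in Section~\ref{sec:proof}, and it invokes no earlier result.
As a supplement, we show that the same idea reaches the bound of Gupta and
Manoj~\cite{GM22}. That bound is optimal up to a constant factor when
$k\le n^{c}$ for a fixed $c<1$~\cite[Claim~1.2]{BKLT22}.

\begin{theorem}[The optimal bound]\label{thm:optimal}
In the setting of Theorem~\ref{thm:main}, a deterministic algorithm that is not
told $k$ can find such a certificate with at most $1+2k\lceil\log_2 n\rceil$
queries.
\end{theorem}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Source & Queries & Method \\ \hline\hline
\cite{Val84,Ang88} & $O(n)$ & Single deletions, minimality \\ \hline
\cite{BKLT22} & $O(k^8\log n)$ & Threshold phenomena, then \cite{Ang88} \\ \hline
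\cite{GM22} & $O(k\log n)$ & Repeated binary search, minimality \\ \hline
Theorem~\ref{thm:main} & $O(k^2\log n)$ & Discard one of $k+1$ blocks \\ \hline
Theorem~\ref{thm:optimal} & $O(k\log n)$ & Discard all but $k$ blocks \\ \hline
\end{tabular}
\caption{Algorithms for certifying monotone functions.}
\end{table}

\subsection{Prior work on certificates and on witness extraction}

Neither of our bounds improves asymptotically on what is known, and discarding
blocks is an old technique. Our contribution is the proof that results from
applying it directly to the definition of $C(f)$.

\paragraph{\cite{GM22}.}
The closest earlier work is that of Gupta and Manoj, whose proof of the theorem
of~\cite{BKLT22} is the simplest we know of. We compare it with ours in
Section~\ref{sec:overview}.

\paragraph{\cite{DVV19}.}
Splitting into $k+1$ parts and dropping one is a folklore way to find a
$k$-vertex pattern in a graph, given an algorithm that detects it. It is recorded
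by Dalirrooyfard, Vuong, and Vassilevska Williams~\cite[Section~3]{DVV19}, and
Algorithm~\ref{alg:main} is that reduction carried over to certificates. The
pigeonhole step is also Nisan's argument that block sensitivity is at most
certificate complexity~\cite{Nis91}.

\paragraph{Other related work on discarding blocks.}
Delta debugging~\cite{ZH02} shrinks a failing test case by deleting ever smaller
chunks. Hassidim, Keller, Lewenstein, and Roditty~\cite{HKLR13} find a $k$-path by
discarding random sets of vertices. Bj\"orklund, Kaski, and Kowalik~\cite{BKK14}
adapt bisection from group testing to extract a witness of size at most $k$, using
$O(k\log(2n/k))$ queries to an oracle that tells whether a set contains one. With
minimal certificates as the witnesses, their theorem also yields the bound
of~\cite{GM22}. Algorithm~\ref{alg:optimal} is a close relative of these methods;
we analyze it without the recursion tree and convexity argument of~\cite{BKK14}.

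\section{Overview of our algorithm and its analysis}\label{sec:overview}

For this overview take $f(\xs)=1$ and identify each input with its set of
$1$-coordinates. By monotonicity, the task is to find a set $S\subseteq\xs$ with
$f(S)=1$ and $|S|\le k$.

\paragraph{\cite{BKLT22}'s algorithm.}
Using the OSSS inequality and the Russo--Margulis lemma, it finds $O(k^3)$
coordinates whose restriction makes $f$ constant. Doing this $O(k)$ times gives a
certificate for $\xs$ of size $O(k^4)$, which Angluin's algorithm~\cite{Ang88}
trims one coordinate at a time.

\paragraph{\cite{GM22}'s algorithm.}
It keeps a set of chosen coordinates and an ordered set of candidates. A binary
search finds the shortest prefix of the candidates that completes the chosen set
to a certificate. The last coordinate of this prefix is chosen, and the rest of
the prefix becomes the new set of candidates. The analysis has four lemmas: every
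search is well defined; the output is minimal, which is shown by returning to the
moment each coordinate was chosen; a minimal certificate has size at most $k$; and
hence there are at most $k$ searches.

\paragraph{Our algorithm.}
We keep one set $S$ with $f(S)=1$. The point is to apply the promise $C(f)\le k$
to the {\sl current input $S$} rather than to $\xs$. It says that some $k$
coordinates force $f(S)=1$. Among any $k+1$ disjoint blocks of $S$, one avoids
these coordinates and can be discarded. So $k+1$ queries remove about a $1/(k+1)$
fraction of $S$, and we repeat this until $|S|\le k$.

There is no search subroutine and no second set, and no round of the analysis
refers back to an earlier one. The size bound is simply the exit condition of the
loop. In particular, we do not use the fact that minimal certificates of monotone
functions are small, on which, as observed in~\cite[Section~2.1]{BKLST22}, the
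earlier certification algorithms for monotone functions all rely.

\section{Discussion and future work}

The proof of Theorem~\ref{thm:main} uses monotonicity only once. For an arbitrary
$f$ with $C(f)\le k$ and $f(\xs)=1$, the same loop finds a $1$-input below $\xs$
with at most $k$ ones. Monotonicity serves only to turn that input into a
certificate. The proof of Theorem~\ref{thm:optimal} saves a factor of $k$ by using
monotonicity inside the loop too. We do not know whether a deterministic algorithm
can find such a low-weight input with $O(k\log n)$ queries when $f$ is arbitrary.

\section{Preliminaries}

A function $f$ is {\sl monotone} if $x\le y$ coordinatewise implies
$f(x)\le f(y)$. We assume $n\ge2$ and $k\ge1$, as the other cases are trivial.
Throughout, $b=f(\xs)$, and for $S\subseteq[n]$ we write
\[
z(S)\ =\ \text{the input that equals $b$ on $S$ and $1-b$ outside $S$.}
\]
Thus $z(S)=\xs$ when $S=\{i:\xs_i=b\}$.

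\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{algorithm}[H]
\caption{Discarding one of $k+1$ blocks}\label{alg:main}
\begin{algorithmic}[1]
\State $b\gets f(\xs)$ and $S\gets\{i:\xs_i=b\}$
\While{$|S|>k$}
  \State Partition $S$ into $k+1$ blocks, each of size at least
         $\lfloor |S|/(k+1)\rfloor$
  \State Try the blocks to find a block $B$ with $f(z(S\setminus B))=b$, and set
         $S\gets S\setminus B$
\EndWhile
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of correctness.}
We have $f(z(S))=b$ at the start, and line~4 preserves this. The block sought in
line~4 exists. Indeed, the input $z(S)$ has a certificate $T$ with $|T|\le k$, and
one of the $k+1$ blocks, say $B$, is disjoint from $T$. Then $z(S\setminus B)$
agrees with $z(S)$ on $T$, so $f(z(S\setminus B))=b$.

On exit $|S|\le k$. Any $y$ that agrees with $\xs$ on $S$ equals $b$ on $S$, so
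$y\ge z(S)$ if $b=1$ and $y\le z(S)$ if $b=0$. Monotonicity gives $f(y)=b$, so $S$
is a certificate for $f$'s value on $\xs$.

\paragraph{Query complexity.}
Each round makes at most $k+1$ queries and discards at least
$\lfloor |S|/(k+1)\rfloor\ge(|S|-k)/(k+1)$ coordinates. The excess $|S|-k$, which
starts below $n$, is therefore multiplied by at most
$1-\frac1{k+1}\le e^{-1/(k+1)}$ in each round. It drops below $1$, ending the
loop, within $\lceil(k+1)\ln n\rceil$ rounds. The number of queries is at most
$1+(k+1)\lceil(k+1)\ln n\rceil=O(k^2\log n)$. \qed

\section{Reducing the query complexity: Proof of Theorem~\ref{thm:optimal}}

Algorithm~\ref{alg:main} repartitions as soon as it has discarded one block. To
save a factor of $k$, we go through all the blocks first.

\begin{algorithm}[H]
\caption{Discarding all but $k$ blocks}\label{alg:optimal}
\begin{algorithmic}[1]
\State $b\gets f(\xs)$ and $S\gets\{i:\xs_i=b\}$
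\For{$j=\lceil\log_2 n\rceil-1,\ldots,1,0$}
  \State Partition $S$ into $\lceil |S|/2^j\rceil$ blocks, each of size at most $2^j$
  \State For each block $B$ in turn: if $f(z(S\setminus B))=b$, set
         $S\gets S\setminus B$
\EndFor
\State \Return $S$
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of correctness.}
Again $f(z(S))=b$ throughout, so $S$ is a certificate for $f$'s value on $\xs$,
exactly as in Section~\ref{sec:proof}. Consider $S$ at the end of round $j$, and
let $T$ be a certificate of size at most $k$ for the input $z(S)$. If a surviving
block $B$ were disjoint from $T$, then $f(z(S\setminus B))=b$. By monotonicity the
same would hold for the superset of $S$ held when $B$ was tried, and $B$ would
have been discarded. So every surviving block meets $T$, at most $k$ blocks
survive, and $|S|\le k2^j$. For $j=0$ this gives $|S|\le k$.

\paragraph{Query complexity.}
The first round has at most two blocks. Every later round $j$ begins with
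$|S|\le k2^{j+1}$ and so has at most $2k$ blocks. Each block costs one query, for a
total of at most $1+2k\lceil\log_2 n\rceil$. \qed

\end{document}
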